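\documentclass[12pt]{article}

\usepackage[totalheight = 23cm, totalwidth = 17cm]{geometry}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\mpl}{m_{\rm Pl}}
\newcommand{\calS}{{\cal S}}
\newcommand{\calN}{{\cal N}}
\newcommand{\calR}{{\cal R}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\begin{titlepage}

\begin{center}

{\LARGE \bf
Maximal evaporation rate of the de Sitter horizon
\\ \vspace{0.25em}
in the Unruh vacuum
}

\vskip 1.2cm

\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}

We study how fast the horizon of four-dimensional de Sitter space-time (dS) can change in the Unruh vacuum. Existing estimates assign the same flux to every partial wave of a scalar field, so that the total diverges, and they rely on an unspecified scattering process inside the horizon. We let this process be an arbitrary linear, stationary, causal and passive defect of radius $R$, construct the corresponding vacua and obtain their flux exactly. For any non-negative effective mass of the field, and with all partial waves included, we show that at first order in the backreaction the horizon entropy changes by at most $HR/(1-H^2R^2)$ per $e$-fold. The coefficient cannot be improved. For a minimally coupled massless field the bound has the correct order for every $R$, and we determine all possible s-wave greybody factors and the exact optimum among them. The flux remains finite when passivity is relaxed to positivity of the total energy.

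\end{abstract}

\end{titlepage}

\newpage

\section{Introduction}

A horizon radiates~\cite{Hawking}, but whether the radiation changes the geometry depends on the quantum state. A black hole is in equilibrium in the Hartle-Hawking vacuum, and it evaporates in the Unruh vacuum, where nothing is sent in to compensate the emitted flux~\cite{Unruh,Candelas}. The evaporation rate is finite because the potential barrier around the black hole suppresses the high partial waves~\cite{Page}. Since the horizon of de Sitter space-time (dS) has the temperature $H/(2\pi)$~\cite{GH}, it is natural to ask whether it can evaporate in a similar way, and how fast.

A state with unbalanced thermal fluxes in dS was considered in~\cite{Markkanen}. The Unruh vacuum was constructed in two dimensions in~\cite{APS} and extrapolated there to the four-dimensional s-wave, with the observation that a source is then needed at the origin. Gong and Seo~\cite{GS} treated all partial waves of a minimally coupled massless scalar field. They postulated a scattering process inside the horizon which makes the incoming and outgoing modes independent, and found
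\begin{equation}
\label{eq:GS}
\epsilon_H \equiv -\frac{\dot H}{H^2} = \mp \frac{H^2}{384\pi^2\mpl^2} \sum_{\ell=0}^\infty (2\ell+1)
\end{equation}
for the Unruh vacuum $|U\rangle$ and its time reverse $|U'\rangle$, where $\mpl^{-2}=8\pi G$. The sum diverges, and a finite number is obtained by keeping $\ell=0$ only. The geometry alone provides no greybody factor that could cure this, since empty dS reflects every wave completely. Finite fluxes are known when the object at the center is a black hole (see e.g.,~\cite{GMOP}, and~\cite{STW} for the near-Nariai regime), and a heat flow through the horizon has recently been computed for conformal fields in a prescribed quasi-dS background~\cite{GKLS}. These works concern particular systems. To our knowledge, it has not been established whether any scattering process realizes \eqref{eq:GS}, or what the largest possible rate is.

In this article, we answer both questions for a general class of scattering processes. We call whatever lies within $r_s\leq R<H^{-1}$ the defect, and assume only that its response to the field is linear, stationary, causal and passive. It may have any internal structure and need not be spherical. For a scalar field with $m^2+12\xi H^2\geq0$, we show that the power $P$ drawn from the horizon in the Unruh vacuum obeys
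\begin{equation}
\label{eq:main}
0\leq P \leq \frac{H^3R}{2\pi(1-H^2R^2)} \, ,
\qquad \text{so that} \qquad
|\epsilon_H| \leq \frac{H^2}{16\pi^2\mpl^2}\,\frac{HR}{1-H^2R^2} \, .
\end{equation}
For the field considered in~\cite{GS}, the supremum of $P$ over all defects is
\begin{equation}
\label{eq:mainsmall}
P_{\rm max} = \frac{H^3R}{2\pi} \bigg[ 1-\frac{4\pi}{3}\sqrt{HR}+{\cal O}(HR) \bigg]
\end{equation}
at small $HR$, so the coefficient in \eqref{eq:main} is optimal. Each term of \eqref{eq:GS} is recovered in the limit $R\to H^{-1}$, whereas no defect of smaller radius realizes even one of them exactly.

Our method comes from the theory of broadband matching of Bode, Fano and Youla~\cite{Bode,Fano,Youla}, in which causality limits the bandwidth over which a load can absorb. Sum rules of this type are well developed for passive systems in flat space~\cite{BLG}, and have been used to bound radiative heat transfer~\cite{ZMM} and absorption by small particles~\cite{CAF}. What we add is their formulation for the dS horizon, together with estimates on the mode functions that are uniform in frequency, angular momentum and mass. These estimates make a closed bound with the optimal coefficient possible.

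In Section~\ref{sec:modes}, we describe the mode functions in the presence of the defect and derive two sum rules. In Section~\ref{sec:flux}, we construct the vacua, compute their flux and prove the bound on $P$. In Section~\ref{sec:opt}, we show how closely the bound can be approached and what happens when passivity is relaxed. The flux is converted into the change in the horizon area in Section~\ref{sec:area}, and we conclude in Section~\ref{sec:conclusion}. The estimates on the mode functions are proved in Appendix~\ref{app:est}.

\section{Mode functions in dS with a defect}
\label{sec:modes}

In this section, we describe the field outside the defect. We will see that the exterior geometry and the defect are each represented by an analytic function of frequency with positive real part, which restricts how much can be absorbed. We set $H=1$ until Section~\ref{sec:area}.

\subsection{Mode functions outside the defect}

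In the static coordinates the metric is
\begin{equation}
ds^2 = w \big( -dt_s^2+dr_*^2 \big) + x^2 d\Omega^2 \, ,
\qquad
x\equiv Hr_s=\tanh r_* \, ,
\qquad
w\equiv 1-x^2 \, .
\end{equation}
The surface of the defect lies at $x=z\equiv HR$, and a prime denotes $d/dr_*$. We write $\varphi=e^{st_s}f(r_*)Y_{\ell m}$ with real spherical harmonics, so that a real frequency corresponds to $s=-i\omega$. The Klein-Gordon equation becomes
\begin{equation}
\label{eq:radial}
(x^2f')' = x^2(s^2+U)f \, ,
\qquad
U\equiv w\bigg(\frac{\lambda}{x^2}+\mu^2\bigg) \, ,
\qquad
\lambda\equiv\ell(\ell+1) \, ,
\end{equation}
where $\mu^2\equiv m^2/H^2+12\xi\geq0$ and $\xi$ is the non-minimal coupling. By $\mu=0$ we mean the minimally coupled massless field. The function $F\equiv xf$ obeys $F''=(s^2+V)F$ with $V=U-2w$.

Let $f_s=F_s/x$ be the solution with $F_s\to e^{-sr_*}$ at the horizon, which is analytic in $s$ for $\re s>-1$. For $s=-i\omega$ we omit the subscript. Then $f$ is outgoing, $f^*$ is incoming, and $F^*F'-F^{*\prime}F=2i\omega$. We define
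\begin{equation}
W(\omega)\equiv|F|^2 \, ,
\qquad
J_s\equiv-x^2f_s' \, ,
\qquad
K(s)\equiv-\frac{f_s'}{sf_s}\bigg|_{x=z} \, ,
\end{equation}
where $W$ and $J$ are also evaluated at $x=z$ unless stated otherwise. Multiplying \eqref{eq:radial} by $f_s^*/s$ and integrating from the defect to the horizon, we find for $\re s>0$
\begin{equation}
\label{eq:energyid}
\frac{f_s^*J_s}{s}\bigg|_{x=z} = \int dr_*\, x^2 \bigg[ \frac{|f_s'|^2+U|f_s|^2}{s}+s|f_s|^2 \bigg] \, .
\end{equation}
The right-hand side has a positive real part. Hence $K$ is analytic with $\re K>0$ in the right half plane, and it is real for real $s$. At real frequencies the Wronskian gives
\begin{equation}
\label{eq:ReK}
\re K=\frac{1}{W} \, ,
\qquad
\re\frac1K=\frac{z^2\omega^2}{|J|^2} \, .
\end{equation}
We denote the static ($s=0$) solution by a bar, so that $W(0)=z^2\bar f^2$ and
\begin{equation}
\label{eq:Lambda}
\Lambda_\ell\equiv\lim_{s\to0}sK(s)=\frac{\bar J}{z^2\bar f} \, .
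\end{equation}

\subsection{Boundary condition at the defect}
\label{subsec:bc}

Let $\psi_\pm\equiv(\partial_{t_s}\pm\partial_{r_*})\varphi$ at $x=z$. The energy entering the defect per unit time is
\begin{equation}
z^2\oint d\Omega\,\partial_{t_s}\varphi\,\partial_{r_*}\varphi=\frac{z^2}{4}\oint d\Omega\,\big(\psi_+^2-\psi_-^2\big) \, .
\end{equation}
We assume that $\psi_-$ responds to $\psi_+$ linearly, causally and in a way that is invariant under time translations. We also assume passivity: a defect that is initially unexcited has at no time returned more energy than it has received. By a standard theorem~\cite{YCC}, such responses are exactly those whose Laplace transform is
\begin{equation}
\label{eq:bc}
\psi_-=\rho(s)\psi_+ \, ,
\qquad
\rho \text{ analytic and } \|\rho\|\leq1 \text{ for } \re s>0 \, ,
\qquad
\rho \text{ real for real } s \, .
\end{equation}
We take \eqref{eq:bc} as the definition of a defect. Here $\rho$ is a matrix in the channels $j=(\ell,m)$, which we allow to mix in blocks of arbitrary finite size. It has boundary values at almost every real frequency.

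An outgoing wave has $\psi_+=\sigma\psi_-$ with $\sigma=(1-K)/(1+K)$. We regard $f$, $K$ and $\sigma$ as diagonal matrices. Since $|\sigma|<1$ both for $\re s>0$ and for real $\omega\neq0$, the matrix $1-\rho\sigma$ is invertible there. Thus there are no growing modes, and there is a unique matrix $\calS(\omega)$ for which $e^{-i\omega t_s}(f^*+f\calS)$ obeys \eqref{eq:bc}. The inward flux of this solution is proportional to $1-\calS^\dagger\calS$, which is non-negative by passivity. If the interior is empty dS, $\calS$ is unitary.

We note that mixing the channels cannot increase the largest possible absorption. Suppose that only the channel $j$ has an incoming wave. The others, labeled by $\perp$, obey $\psi_+^\perp=\sigma_\perp\psi_-^\perp$, and eliminating them gives $\psi_-^j=\rho_j\psi_+^j$ with
\begin{equation}
\rho_j=\rho_{jj}+\rho_{j\perp}\sigma_\perp\big(1-\rho_{\perp\perp}\sigma_\perp\big)^{-1}\rho_{\perp j} \, .
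\end{equation}
This function is analytic for $\re s>0$ and real for real $s$. Moreover $\|\psi_-\|\leq\|\psi_+\|$ and $\|\psi_+^\perp\|\leq\|\psi_-^\perp\|$ imply $|\rho_j|\leq1$. Therefore $\calS_{jj}$ is the reflection amplitude of a single-channel defect, and
\begin{equation}
\label{eq:reduction}
\big(1-\calS^\dagger\calS\big)_{jj}\leq1-|\calS_{jj}|^2 \, .
\end{equation}
For upper bounds it is thus enough to consider one channel at a time.

\subsection{Sum rules for the greybody factor}

For a single channel, \eqref{eq:bc} reads $f'=sK_df$ with $K_d\equiv(1-\rho)/(1+\rho)$. The constants $\rho=\pm1$ absorb nothing, and in all other cases $\re K_d>0$ for $\re s>0$. The reflection amplitude and the greybody factor $\gamma$ are
\begin{equation}
\label{eq:grey}
\calS=\frac{f^*}{f}\,\frac{K^*-K_d}{K+K_d} \, ,
\qquad
\gamma(\omega)\equiv1-|\calS|^2=\frac{4\,\re K\,\re K_d}{|K+K_d|^2} \, .
\end{equation}
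Now $h\equiv\re(K+K_d)^{-1}$ is a positive harmonic function in the right half plane, and \eqref{eq:grey} gives $\gamma\leq4h\,\re K$. Any such function is at least as large as the Poisson integral of its boundary values~\cite{Garnett}. Since these are even in $\omega$, we have for every $p>0$
\begin{equation}
\frac2\pi\int_0^\infty d\omega\,\frac{p\,h(-i\omega)}{p^2+\omega^2}\leq h(p)\leq\frac{1}{K(p)} \, ,
\end{equation}
where the last step uses $K_d(p)\geq0$. The expression for $\gamma$ is unchanged when $K$ and $K_d$ are both inverted, so the argument applies to $1/K$ and $1/K_d$ as well. Using \eqref{eq:ReK}, we obtain
\begin{align}
\label{eq:sum1}
\int_0^\infty\frac{d\omega}{2\pi}\,\frac{W\gamma}{p^2+\omega^2} & \leq\frac{1}{pK(p)} \, ,
\\
\label{eq:sum2}
\int_0^\infty\frac{d\omega}{2\pi}\,\frac{|J|^2\gamma}{z^2\omega^2(p^2+\omega^2)} & \leq\frac{K(p)}{p} \, .
\end{align}
The defect enters these sum rules only through $\gamma$ and its radius. Unless $\ell=\mu=0$, we have $\Lambda_\ell>0$, and monotone convergence as $p\to0$ gives
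\begin{equation}
\label{eq:sum0}
\int_0^\infty\frac{d\omega}{2\pi}\,\frac{W\gamma}{\omega^2}\leq\frac{1}{\Lambda_\ell} \, .
\end{equation}

\section{Energy flux in dS vacua}
\label{sec:flux}

In the previous section, we have seen that the absorption in each channel is constrained by the exterior geometry alone. In this section, we quantize the field and use this constraint to bound the total flux.

\subsection{Vacua and their flux}

An absorbing defect also emits. Following the usual treatment of absorbing media~\cite{Beenakker}, we expand the exterior field in two families of modes,
\begin{equation}
\label{eq:modes}
u^{\rm hor}=\frac{e^{-i\omega t_s}}{\sqrt{4\pi\omega}}\big(f^*+f\calS\big) \, ,
\qquad
u^{\rm def}=\frac{e^{-i\omega t_s}}{\sqrt{4\pi\omega}}\,f\calN \, ,
\qquad
\calN\equiv\big(1-\calS\calS^\dagger\big)^{1/2} \, ,
\end{equation}
which originate from the past horizon ${\cal H}^-$ and from the defect, respectively. Each family has its own canonical annihilation and creation operators. The value of $\calN\calN^\dagger$ is fixed by the field commutator. Indeed, the retarded Green's function of $-\partial_{r_*}^2+V-\omega^2$ with the boundary condition \eqref{eq:bc} is
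\begin{equation}
{\cal G}(r_1,r_2)=\frac{i}{2\omega}\Big[F^*(r_<)F(r_>)+F(r_1)\calS F(r_2)\Big] \, ,
\end{equation}
where $r_<$ and $r_>$ are the smaller and the larger of the two tortoise radii. Multiplying out \eqref{eq:modes} at equal times shows that $x_1x_2\sum u(r_1)u^\dagger(r_2)=({\cal G}-{\cal G}^\dagger)/(2\pi i)$ precisely when $\calS\calS^\dagger+\calN\calN^\dagger=1$. Thus the commutator is the difference of the retarded and advanced functions, as it must be.

The vacuum defined by the affine parameter on ${\cal H}^-$ populates $u^{\rm hor}$ with $n(\omega)\equiv(e^{2\pi\omega}-1)^{-1}$~\cite{Unruh,GS}. In terms of the occupation numbers $(n_{\rm hor},n_{\rm def})$, we define the following states:
\begin{itemize}

\item Boulware vacuum $|B\rangle$: The occupation numbers are $(0,0)$.

\item Hartle-Hawking vacuum $|H\rangle$: They are $(n,n)$, so the defect is in equilibrium with the horizon.

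\item Unruh vacuum $|U\rangle$: They are $(n,0)$, so the defect is cold. The time-reversed state $|U'\rangle$ has the same occupation numbers in the basis with radial functions $f+f^*\calS^\dagger$ and $f^*(1-\calS^\dagger\calS)^{1/2}$, which gives the same commutator.

\end{itemize}
In $|U\rangle$ the outgoing waves have the occupation matrix $n\calS\calS^\dagger$. Hence the Unruh vacua of~\cite{APS,GS}, in which they are empty, correspond to $\calS=0$.

We define the inward power as $P\equiv r_s^2\oint d\Omega\langle T_{t_sr_*}\rangle$. This component receives no contribution from the counterterms, which are proportional to the metric, nor from the $\xi$ terms in a stationary state. By the Wronskian relation, a mode $e^{-i\omega t_s}(\alpha f^*+\beta f)/\sqrt{4\pi\omega}$ with occupation number $N$ contributes $\omega(N+1/2)(|\alpha|^2-|\beta|^2)/(2\pi)$. In each block $\tr\,\calN^\dagger\calN=\tr(1-\calS^\dagger\calS)$, so the zero-point terms cancel and
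\begin{equation}
\label{eq:P}
P=\int_0^\infty\frac{d\omega}{2\pi}\,\omega\,\big(n_{\rm hor}-n_{\rm def}\big)\,\tr\big(1-\calS^\dagger\calS\big) \, .
\end{equation}
This has the same form as the flux for a black hole in dS~\cite{GMOP}. It holds at every radius outside the defect and involves no near-horizon approximation. It vanishes in $|B\rangle$ and $|H\rangle$, and the value in $|U'\rangle$ is opposite to that in $|U\rangle$. Any excitation of the defect lowers $P$, so from now on we consider $|U\rangle$.

Let $P_\ell$ be the supremum of $\int d\omega\,\omega n\gamma/(2\pi)$ over single-channel defects with angular momentum $\ell$. By \eqref{eq:reduction}, and since the channels of a spherical defect can be chosen independently for each $\ell$, the supremum of $P$ over all defects is
\begin{equation}
P_{\rm max}=\sum_{\ell=0}^\infty(2\ell+1)P_\ell \, .
\end{equation}
The trivial inequality $\gamma\leq1$ gives
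\begin{equation}
\label{eq:A}
P_\ell\leq A\equiv\int_0^\infty\frac{d\omega}{2\pi}\,\omega n=\frac{1}{48\pi} \, ,
\end{equation}
which is the flux per mode behind \eqref{eq:GS}.

\subsection{Upper bound on the flux}
\label{subsec:bound}

To use the sum rules we need a lower bound on $W$. We show in Appendix~\ref{app:W} that, for all $\ell$, $\mu$ and $z$,
\begin{equation}
\label{eq:Wbound}
W(\omega)\geq\frac{\pi\omega}{\sinh\pi\omega}\,W(0) \, ,
\qquad\text{or equivalently}\qquad
\frac{\omega n}{W(\omega)}\leq\frac{e^{-\pi\omega}}{2\pi z^2\bar f^2} \, .
\end{equation}
The maximum of $\omega^2e^{-\pi\omega}$ is $4/(\pi e)^2$. Hence \eqref{eq:sum0} and \eqref{eq:Lambda} give, unless $\ell=\mu=0$,
\begin{equation}
\label{eq:static}
P_\ell\leq\frac{1}{\Lambda_\ell}\sup_\omega\frac{\omega^3n}{W}\leq\frac{c}{\bar f\bar J} \, ,
\qquad
c\equiv\frac{2}{\pi^3e^2}<0.00874 \, .
\end{equation}
The flux is therefore controlled by the static solution.

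\subsubsection{Higher partial waves}

For $\ell\geq1$, we show in Appendix~\ref{app:static} that
\begin{equation}
\label{eq:staticlow}
\bar f\geq1+\frac{\lambda w}{4x^2} \, ,
\qquad
\bar J\geq\frac{\lambda w}{2x} \, .
\end{equation}
Then \eqref{eq:static} gives $P_\ell\leq B/\lambda^2$ with $B=8cz^3/(1-z^2)^2$. We use this for $\ell\geq N$ and \eqref{eq:A} for $1\leq\ell<N$. Since $(2\ell+1)/\lambda^2=\ell^{-2}-(\ell+1)^{-2}$, the sum is at most $A(N^2-1)+B/N^2$. The choice $N=1$ gives $B$. If $\tau\equiv(B/A)^{1/4}\leq1$ then $B\leq\sqrt{AB}$, and otherwise $N=\lceil\tau\rceil$ gives at most $A(2\tau^2+2\tau)\leq4A\tau^2$. Thus
\begin{equation}
\label{eq:summation}
\sum_{\ell\geq1}(2\ell+1)P_\ell\leq\min\Big(B,\,4\sqrt{AB}\Big) \, .
\end{equation}
For $z^2\leq1/2$ we have $B\leq16c\,z^3/(1-z^2)$ with $16c<0.140$. For $z^2\geq1/2$ we have
\begin{equation}
4\sqrt{AB}=\frac{4}{\sqrt3\pi^2e}\,\frac{z^{3/2}}{1-z^2}\leq\frac{2^{11/4}}{\sqrt3\pi^2e}\,\frac{z^3}{1-z^2}<0.145\,\frac{z^3}{1-z^2} \, .
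\end{equation}
Both coefficients are smaller than $1/(2\pi)>0.159$, so for every $z$
\begin{equation}
\label{eq:high}
\sum_{\ell\geq1}(2\ell+1)P_\ell\leq\frac{z^3}{2\pi(1-z^2)} \, .
\end{equation}

\subsubsection{S-wave}

We now show that
\begin{equation}
\label{eq:swave}
P_0\leq\frac{z}{2\pi} \, .
\end{equation}
For $z\geq1/24$ this follows from \eqref{eq:A}, so we take $z<1/24$.

If $\mu^2\geq5/4$, Appendix~\ref{app:static} gives $\bar J\geq5(1-z^3)/12$ and $\bar f\geq5/(12z)$. Then \eqref{eq:static} yields $P_0\leq144cz/[25(1-z^3)]<0.051z$, which is enough.

If $\mu^2<5/4$, we use the second sum rule, with $p\in(1/2,1]$ determined by $p(p+1)=2-\mu^2$. At this value of $s$ the solution is elementary, $F_p\propto w^{p/2}$, so that
\begin{equation}
pK(p)=pz+\frac{1-z^2}{z}\leq\frac1z \, .
\end{equation}
We show in Appendix~\ref{app:J} that $|J|^2\geq\omega^2/(1+\omega^2)$ in the range considered. Hence \eqref{eq:sum2} gives
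\begin{equation}
P_0\leq z\,\sup_\omega\bigg[\omega n\,(1+\omega^2)\bigg(1+\frac{\omega^2}{p^2}\bigg)\bigg] \, .
\end{equation}
The logarithmic derivative of $\omega n$ is $1/\omega-\pi\coth\pi\omega-\pi\leq-\pi$, while those of the other two factors are at most $1$ and $1/p<2$. The supremum is therefore the value $1/(2\pi)$ at $\omega=0$, which proves \eqref{eq:swave}.

Adding \eqref{eq:high} and \eqref{eq:swave}, we arrive at
\begin{equation}
\label{eq:bound}
P_{\rm max}\leq\frac{z}{2\pi(1-z^2)}
\qquad\text{for all }\mu^2\geq0\text{ and }0<z<1 \, ,
\end{equation}
which is the bound on $P$ in \eqref{eq:main}.

\section{Maximal flux}
\label{sec:opt}

In this section, we construct defects that approach the bound. We then examine how much of the result depends on passivity.

\subsection{Exact optimum for the massless s-wave}
\label{subsec:exact}

For $\ell=\mu=0$ the exterior solution is
\begin{equation}
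F_s=e^{-sr_*}\frac{s+x}{s+1} \, ,
\qquad
K(s)=\frac{1+zs}{z(s+z)} \, .
\end{equation}
We introduce
\begin{equation}
\calR(s)\equiv\frac{s-z}{s+z}\,\frac{K_d(s)-K(-s)}{K_d(s)+K(s)}
=\frac{z(s-z)K_d+1-zs}{z(s+z)K_d+1+zs} \, ,
\end{equation}
which satisfies $|\calR|^2=1-\gamma$ at real frequencies by \eqref{eq:grey}. In terms of $\rho$ and $\eta\equiv(1-z)/(1+z)$, this relation is
\begin{equation}
\label{eq:mobius}
\frac{\eta-\calR}{1-\eta\calR}=\frac{s-1}{s+1}\,\frac{\rho+\eta}{1+\eta\rho} \, .
\end{equation}
The maps of $\calR$ and $\rho$ appearing here preserve the unit disk. By the Schwarz lemma, \eqref{eq:mobius} is then a one-to-one correspondence between single-channel defects and functions $\calR$ that obey the conditions on $\rho$ in \eqref{eq:bc} together with
\begin{equation}
\calR(1)=\eta \, .
\end{equation}
In network theory this step is known as Richards' theorem~\cite{Richards}. It shows that the reflection at the first Matsubara frequency, $s=H$, depends only on the radius of the defect.

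For a bounded analytic function, $\log|\calR(1)|$ is at most the Poisson integral of $\log|\calR|$~\cite{Garnett}. Thus
\begin{equation}
\label{eq:logsum}
\int_0^\infty\frac{d\omega}{1+\omega^2}\,\log\frac{1}{1-\gamma(\omega)}\leq\pi\log\frac{1+z}{1-z} \, .
\end{equation}
Conversely, let $0\leq\gamma\leq1$ be any measurable function obeying \eqref{eq:logsum}, and take
\begin{equation}
\calR(s)=\exp\bigg[-t_0s+\frac1\pi\int_0^\infty d\omega\,\frac{s\log(1-\gamma)}{s^2+\omega^2}\bigg] \, .
\end{equation}
This has $|\calR|\leq1$ for $t_0\geq0$ and $|\calR|^2=1-\gamma$ at almost every real frequency, and \eqref{eq:logsum} allows us to choose $t_0\geq0$ so that $\calR(1)=\eta$. Therefore \eqref{eq:logsum} is necessary and sufficient for $\gamma$ to be the s-wave greybody factor of a spherical defect.

A simple example is $\rho=-\eta$, which is the local boundary condition $\partial_{t_s}\varphi=HR\,\partial_{r_*}\varphi$. It gives $\calR=\eta$ at all frequencies, hence the s-wave power
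\begin{equation}
\label{eq:example}
\frac{4z}{(1+z)^2}\,\frac{1}{48\pi} \, .
\end{equation}

To find the optimum, let $g(\omega)\equiv\omega n(1+\omega^2)$, which decreases strictly from $1/(2\pi)$ to zero. There is a unique $\omega_c$ such that
\begin{equation}
\label{eq:omegac}
\int_0^{\omega_c}\frac{d\omega}{1+\omega^2}\,\log\frac{g(\omega)}{g(\omega_c)}=\pi\log\frac{1+z}{1-z} \, .
\end{equation}
At each frequency, $g(\omega)\gamma+g(\omega_c)\log(1-\gamma)$ is maximized by $\gamma=\max[0,1-g(\omega_c)/g(\omega)]$, and this choice saturates \eqref{eq:logsum}. Integrating with the weight $(1+\omega^2)^{-1}$ shows that no admissible $\gamma$ gives a larger flux. Hence for every $z$
\begin{equation}
\label{eq:exact}
P_0=\int_0^{\omega_c}\frac{d\omega}{2\pi}\,\frac{g(\omega)-g(\omega_c)}{1+\omega^2} \, .
\end{equation}
For small $z$ we use $\log(2\pi g)=-\pi\omega+{\cal O}(\omega^2)$, so that \eqref{eq:omegac} gives $\omega_c=2\sqrt z+{\cal O}(z)$. Expanding $g/g(\omega_c)-1$ to second order in its logarithm, and using \eqref{eq:omegac} for the first-order term, we find
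\begin{equation}
P_0=\frac{g(\omega_c)}{2\pi}\,2\pi z\bigg[1+\frac{\pi\omega_c}{3}+{\cal O}(z)\bigg]
=\frac{z}{2\pi}\bigg[1-\frac{4\pi}{3}\sqrt z+{\cal O}(z)\bigg] \, .
\end{equation}
The higher partial waves add only ${\cal O}(z^3)$ by \eqref{eq:high}. This establishes \eqref{eq:mainsmall}, and shows that the coefficient in \eqref{eq:bound} cannot be lowered.

We also note that $\gamma\equiv1$ violates \eqref{eq:logsum} for $\ell=\mu=0$, and violates \eqref{eq:sum0} in all other cases since $W(0)>0$. No channel is therefore absorbed perfectly when $z<1$.

\subsection{Small defects and massive fields}

For a fixed $\mu>0$, the s-wave solution is
\begin{equation}
F_s=2^{-s}w^{s/2}\,{}_2F_1\bigg(\frac{s+1/2+\nu}{2},\frac{s+1/2-\nu}{2};1+s;w\bigg) \, ,
\qquad
\nu\equiv\sqrt{\frac94-\mu^2} \, .
\end{equation}
It is smooth at $x=0$, where Gauss's formula gives
\begin{equation}
\Phi(\omega)\equiv\frac{\omega^3n}{W}\bigg|_{x=0}
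=\frac{\omega^2e^{-\pi\omega}}{2\pi^2}\bigg|\Gamma\bigg(\frac{3/2+\nu+i\omega}{2}\bigg)\Gamma\bigg(\frac{3/2-\nu+i\omega}{2}\bigg)\bigg|^2 \, .
\end{equation}
As $z\to0$ we have $z\Lambda_0\to1$, and $\omega^3n/W\to\Phi$ uniformly, the large frequencies being controlled by \eqref{eq:Wbound}. Then \eqref{eq:static} gives $\limsup P_0/z\leq\sup\Phi$.

For the opposite inequality, we take a damped oscillator tuned to a frequency $\omega_0>0$, namely $K_d=s/(z\omega_0^2)+z^{-1/2}$. Near $\omega_0$ we have $K=i/(z\omega)+{\cal O}(1)$. Setting $\omega=\omega_0+\omega_0^2\sqrt z\,y/2$, we find $K+K_d=z^{-1/2}[1-iy+o(1)]$ at fixed $y$, so \eqref{eq:grey} becomes
\begin{equation}
\gamma=\frac{4\sqrt z\,[1+o(1)]}{(1+y^2)\,W(\omega_0)|_{x=0}} \, .
\end{equation}
Integrating over $y$ and using Fatou's lemma gives $\liminf P_0/z\geq\Phi(\omega_0)$. Together with \eqref{eq:high}, we conclude that
\begin{equation}
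\label{eq:massive}
\lim_{z\to0}\frac{P_{\rm max}}{z}=\sup_{\omega>0}\Phi(\omega) \, .
\end{equation}
For $\mu=0$ we have $\Phi=g$, so \eqref{eq:massive} holds in that case too. For a conformally coupled massless field, $\Phi=\omega^3n$ and the limit is about $0.0057$.

\subsection{Large defects}

We next take $\rho=0$ in all channels. We show in Appendix~\ref{app:lower} that its greybody factor obeys
\begin{equation}
\label{eq:sech}
\gamma\geq{\rm sech}^2\bigg[\log\frac1z+\frac{1-z}{2\omega}\bigg(\frac\lambda z+\mu^2\bigg)\bigg] \, .
\end{equation}
At fixed $\ell$ and $\omega$, the right-hand side tends to one as $z\to1$. Each mode then carries the flux \eqref{eq:A}, so that \eqref{eq:GS} describes an absorber which fills the whole static patch.

Let us set $\mu=0$ and sum over $\ell$. The right-hand side of \eqref{eq:sech} decreases with $\lambda$, and $2\ell+1$ is at least half the distance from $\lambda$ to its next value. The sum is thus at least half the integral over $\lambda\geq0$:
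\begin{equation}
\sum_\ell(2\ell+1)\gamma\geq\frac{2\omega z^3}{(1+z^2)(1-z)}\geq\frac{2\omega z^3}{1-z^2} \, ,
\qquad\text{hence}\qquad
P\geq\frac{\zeta(3)}{4\pi^4}\,\frac{z^3}{1-z^2} \, .
\end{equation}
The ratio of this to \eqref{eq:bound} is $\zeta(3)z^2/(2\pi^3)$, which exceeds $0.012$ for $z\geq4/5$. For $z\leq4/5$, the ratio of \eqref{eq:example} to \eqref{eq:bound} is $(1-z)/[6(1+z)]\geq1/54$. For the minimally coupled massless field we therefore have
\begin{equation}
\label{eq:twosided}
\frac{1}{100}\,\frac{z}{2\pi(1-z^2)}\leq P_{\rm max}\leq\frac{z}{2\pi(1-z^2)}
\qquad\text{for all }0<z<1 \, .
\end{equation}

\subsection{Defects with negative interior energy}
\label{subsec:weak}

Passivity requires the energy inside the defect to be non-negative. An attractive coupling may violate this while the total energy stays positive. For a given boundary value $\varphi_{\ell m}$, the smallest energy of the exterior field is that of the static solution, $z^2\Lambda_\ell\varphi_{\ell m}^2/2$. Positivity of the total energy is thus the passivity condition of Section~\ref{subsec:bc} with $\partial_{r_*}\varphi_{\ell m}$ replaced by $(\partial_{r_*}+\Lambda_\ell)\varphi_{\ell m}$ in $\psi_\pm$. This is a weaker condition, under which $K$ is replaced by
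\begin{equation}
\widetilde K\equiv K-\frac{\Lambda_\ell}{s} \, .
\end{equation}
To see that $\widetilde K$ has the required properties, note that $\chi\equiv f_s/\bar f$ obeys $(\bar F^2\chi')'=s^2\bar F^2\chi$ and that $s\widetilde K=-\chi'/\chi$ at $x=z$. Rescaling $\chi$ to one at the defect, we obtain
\begin{equation}
\label{eq:horn}
W(0)\,s\widetilde K(s)=\int dr_*\,\bar F^2\big(|\chi'|^2+s^2|\chi|^2\big) \, .
\end{equation}
Hence $\re\widetilde K>0$ for $\re s>0$, while $\re\widetilde K=1/W$ at real frequencies. The derivations of \eqref{eq:reduction}, \eqref{eq:sum1} and \eqref{eq:P} then go through with $\widetilde K$ in place of $K$.

We choose $p=3/2$, for which $(p^2+\omega^2)e^{-\pi\omega}\leq p^2$. Combining \eqref{eq:sum1} with \eqref{eq:Wbound}, and bounding \eqref{eq:horn} from below as in Appendix~\ref{app:static}, we find for $\ell\geq1$
\begin{equation}
\label{eq:weakl}
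P_\ell\leq\frac{p^2}{2\pi W(0)\,p\widetilde K(p)}\leq\frac{8z(1+5z/2+z^2)}{\pi\lambda^2(1-z^2)^2}\leq\frac{9z}{\pi\lambda^2(1-z)^2} \, .
\end{equation}
Now \eqref{eq:summation} applies with $B=9z/[\pi(1-z)^2]$ and $4\sqrt{AB}=\sqrt{3z}/[\pi(1-z)]$. The former is below $3z/(1-z)$ for $z\leq1/25$, and the latter for $z\geq1/25$. For $\ell=\mu=0$ we have $\Lambda_0=0$, so the two conditions on the defect coincide and \eqref{eq:swave} still holds. Positivity of the total energy alone therefore implies
\begin{equation}
\label{eq:weak}
P\leq\frac{3z}{1-z}+
\left\{
\begin{array}{ll}
z/(2\pi) & \text{for } \mu=0 \, ,
\vspace{0.3em}
\\
1/(48\pi) & \text{for } \mu>0 \, .
\end{array}
\right.
\end{equation}
We have not optimized the coefficient $3$. The constant for $\mu>0$ cannot be dropped in general: for $\mu^2=2$ and $\ell=0$ we have $\widetilde K=1$, and $\rho=0$ then absorbs the s-wave perfectly. For the minimally coupled massless field, however, the maximal flux is still of order $z/(1-z^2)$.

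\section{Change in the horizon area by backreaction}
\label{sec:area}

We now restore $H$ and insert the flux into the semi-classical Einstein equation, working to first order in $G$. At this order only the spherical average of $\langle T_{\mu\nu}\rangle$ affects the horizon area. With $u=t_s-r_*$ on the background, we write the spherical part of the metric as
\begin{equation}
ds^2=-e^{2\phi}\bigg(1-H^2r_s^2-\frac{2GM}{r_s}\bigg)du^2-2e^\phi du\,dr_s+r_s^2d\Omega^2 \, ,
\end{equation}
where $\phi$ and $M$ depend on $u$ and $r_s$. One component of the Einstein equation is
\begin{equation}
\partial_uM=r_s^2\oint d\Omega\,\langle T^{r_s}{}_u\rangle=P \, ,
\end{equation}
so that $M=Pu+M_0(r_s)$. The function $M_0$ contains the vacuum polarization, and it shifts the horizon by a constant provided that it is finite there. As in~\cite{APS,GS}, we assume this regularity on the future horizon ${\cal H}^+$ in $|U\rangle$, where the incoming modes have the same population as in $|H\rangle$. Our results on $P$ do not depend on this assumption.

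The horizon radius $r_h$ is the zero of $g_{uu}$, and it changes as $dr_h/du=-GP$. Defining $\epsilon_H$ through the effective Hubble parameter $1/r_h$, we have
\begin{equation}
\epsilon_H=\frac{dr_h}{du}=-\frac{P}{8\pi\mpl^2} \, .
\end{equation}
For $P=H^2/(48\pi)$ this reproduces one term of \eqref{eq:GS}. The state $|U'\rangle$ gives the opposite sign on ${\cal H}^-$. The bound \eqref{eq:bound} now gives the second inequality in \eqref{eq:main}. In terms of the entropy $S_{\rm dS}=\pi r_h^2/G$ and the number of $e$-folds $N_e=Hu$, it takes the form
\begin{equation}
\label{eq:entropy}
\bigg|\frac{dS_{\rm dS}}{dN_e}\bigg|=\frac{2\pi P}{H^2}\leq\frac{HR}{1-H^2R^2} \, .
\end{equation}
This is to be compared with $1/24$ for each $(\ell,m)$ in~\cite{GS}. For $HR\leq0.04$, all partial waves together give less than that value.

It should be noted that the flux changes the mass parameter and leaves the cosmological constant fixed. As pointed out for black holes in~\cite{GMOP}, a changing cosmological constant is incompatible with the radial dependence of a stationary flux, since it would require $P\propto r_s^3$. The energy lost by the horizon accumulates in the defect, whose compactness grows as
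\begin{equation}
\label{eq:compact}
\frac{d}{dN_e}\bigg(\frac{2GM}{R}\bigg)\leq\frac{1}{(1-H^2R^2)\,S_{\rm dS}} \, .
\end{equation}
Interestingly, the radius drops out for $HR\ll1$. However small the defect is, this process needs at least of order $S_{\rm dS}$ $e$-folds to make its gravity strong, which is the scale of the quantum break-time~\cite{DGZ}. The first-order treatment requires $2GM/R\ll1-H^2R^2$, and within this range the fractional change in $r_h$ is much smaller than $HR$.

\section{Discussions and Conclusions}
\label{sec:conclusion}

The Unruh vacuum of four-dimensional dS needs something inside the horizon that absorbs the incoming radiation. We have shown that the resulting flux can be bounded without a model for this absorber. Causality limits the bandwidth of absorption in every channel, and the limit tightens with $\ell$ fast enough for the sum over partial waves to converge. The divergent sum in \eqref{eq:GS} is thereby replaced by an effective number of channels that is at most $24HR/(1-H^2R^2)$.

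For the minimally coupled massless field, the maximal flux vanishes linearly with $R$, even if only the total energy is required to be positive. The point source at the origin in~\cite{APS} therefore cannot be obtained as a limit of such defects. In the opposite limit the maximal flux diverges as $(1-H^2R^2)^{-1}$, which identifies the divergence in \eqref{eq:GS} with the blueshift at the surface of an absorber reaching the horizon.

It was suggested in~\cite{GS} that many $(\ell,m)$ modes in $|U'\rangle$ might add up to $\epsilon_H\sim H^2/\mpl^2$ and bring eternal inflation to an end. By \eqref{eq:main}, reaching $\epsilon_H=H^2/\mpl^2$ with $N_s$ independent scalar fields and a passive defect requires $N_sHR/(1-H^2R^2)\geq16\pi^2$. For a single field this means $HR>0.996$. Even then, it is the mass parameter that changes and the vacuum energy stays the same.

Our results apply to linear and stationary defects, and to first order in the backreaction. Driven or non-linear defects lie outside the sum rules, as do effects that are not localized, such as self-interactions of the field in the bulk. The coefficient in \eqref{eq:bound} is optimal because it is attained as $HR\to0$, while at finite $HR$ we know the exact optimum only for the massless s-wave. It would be interesting to find the exact coefficient as $HR\to1$, and to extend the analysis to photons and gravitons.

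\newpage

\appendix

\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}

\section{Estimates on the mode functions}
\label{app:est}
\setcounter{equation}{0}

Here we prove the inequalities used in Sections~\ref{sec:flux} and~\ref{sec:opt}. We set $H=1$, and regard $W$ and $J$ as functions of position.

\subsection{Lower bound on $W$}
\label{app:W}

As a product of two solutions of $F''=(V-\omega^2)F$, the function $W$ obeys
\begin{equation}
W'''=4(V-\omega^2)W'+2V'W \, .
\end{equation}
The potential is $V=\sum_{k\geq1}v_kw^k$, with $v_1=\lambda+\mu^2-2$ and $v_k=\lambda$ for $k\geq2$. The Frobenius series of $F$ at $w=0$ converges for $|w|<1$, so $W=\sum_{j\geq0}W_jw^j$ converges there, with $W_0=1$. Using
\begin{equation}
(w^j)'=-2jxw^j \, ,
\qquad
(w^j)''=4j^2w^j-(4j^2+2j)w^{j+1} \, ,
\end{equation}
we obtain
\begin{equation}
\label{eq:recursion}
2j(j^2+\omega^2)W_j=j(j-1)(2j-1)W_{j-1}+\sum_{k=1}^j(2j-k)v_kW_{j-k} \, .
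\end{equation}

If $\lambda+\mu^2\geq2$, all coefficients on the right-hand side are non-negative and independent of $\omega$. Induction on $j$ gives $W_j\geq0$ and
\begin{equation}
W_j(\omega)\geq W_j(0)\prod_{k=1}^j\bigg(1+\frac{\omega^2}{k^2}\bigg)^{-1}\geq\frac{\pi\omega}{\sinh\pi\omega}\,W_j(0) \, .
\end{equation}
Summing over $j$ proves \eqref{eq:Wbound} in this case.

The remaining case is $\ell=0$ with $\mu^2<2$, where \eqref{eq:recursion} reduces to
\begin{equation}
2j(j^2+\omega^2)W_j=(2j-1)\big[j(j-1)+\mu^2-2\big]W_{j-1} \, .
\end{equation}
Here $W_1=(\mu^2-2)/[2(1+\omega^2)]$ is negative, and the bracket is non-negative for $j\geq2$. Hence $W_j\leq0$ and $|W_j(\omega)|\leq|W_j(0)|/(1+\omega^2)$ for all $j\geq1$. It follows that $W$ is a concave function of $w$, that $W\leq1$, and that
\begin{equation}
\label{eq:Wlight}
W(\omega)\geq\frac{\omega^2+W(0)}{1+\omega^2}\geq W(0) \, .
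\end{equation}
This is stronger than \eqref{eq:Wbound}, and it extends to $x=0$ by continuity.

\subsection{Static solution}
\label{app:static}

For $s=0$, \eqref{eq:radial} is equivalent to
\begin{equation}
\label{eq:volterra}
\bar J(x)=\int_x^1dy\,(\lambda+\mu^2y^2)\bar f(y) \, ,
\qquad
\bar f(x)=1+\int_x^1dy\,\frac{\bar J(y)}{y^2(1-y^2)} \, .
\end{equation}
This is a Volterra equation with a non-negative kernel. Its iterative solution shows that $\bar f\geq1$, and that $\bar f$ is non-decreasing in $\lambda$ and $\mu^2$.

For $\lambda=2$ and $\mu=0$ the solution is $(1+x^{-2})/2$, which is therefore a lower bound on $\bar f$ for all $\ell\geq1$. Inserting it into the first equation gives $\bar J\geq\lambda w/(2x)$, and the second then gives $\bar f\geq1+\lambda w/(4x^2)$. This is \eqref{eq:staticlow}.

For $\ell=0$, we insert $\bar f\geq1$ and use $1-y^3\geq1-y^2$ to find
\begin{equation}
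\label{eq:staticS}
\bar J\geq\frac{\mu^2}{3}(1-x^3) \, ,
\qquad
\bar f\geq1+\frac{\mu^2}{3}\bigg(\frac1x-1\bigg) \, .
\end{equation}
For $\mu^2\geq5/4$ these give the inequalities used in Section~\ref{subsec:bound}.

Finally we derive the middle inequality of \eqref{eq:weakl}. By \eqref{eq:staticlow}, $\bar F^2\geq\lambda^2a/16$ with $a\equiv w^2/x^2$. Let $C\equiv x+1/x$, so that $a'=-2Ca$ and $C'=4-C^2$. The function $b\equiv p^2/(k+C)$ with $k^2=p^2+4$ then obeys $b'-2Cb+p^2=b^2$. For real $\chi$ this implies
\begin{equation}
a\big(\chi'^2+p^2\chi^2\big)+\big(ab\chi^2\big)'=a\big(\chi'+b\chi\big)^2\geq0 \, .
\end{equation}
Integrating from the defect to the horizon and using \eqref{eq:horn}, we obtain
\begin{equation}
W(0)\,p\widetilde K(p)\geq\frac{\lambda^2}{16}\,ab\,\bigg|_{x=z}=\frac{\lambda^2(1-z^2)^2p^2}{16z(1+kz+z^2)} \, .
\end{equation}
For $p=3/2$ we have $k=5/2$, as used in \eqref{eq:weakl}.

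\subsection{Lower bound on $|J|$ for light fields}
\label{app:J}

Let $\ell=0$ and $\mu^2<2$. From \eqref{eq:radial} we have $(|J|^2)'=x^4(\mu^2w-\omega^2)(W/x^2)'$, which can be written as
\begin{equation}
\frac{d|J|^2}{dx}=2x\big(\omega^2-\mu^2w\big)D \, ,
\qquad
D\equiv W+(1-w)\frac{\partial W}{\partial w} \, .
\end{equation}
The quantity $D$ is the value at $w=1$ of the tangent line to $W(w)$. Since $W$ is concave and non-negative, $D\geq0$. Also $\partial_wD=(1-w)\partial_w^2W\leq0$, so that
\begin{equation}
0\leq D\leq1+W_1=\frac{\omega^2+\mu^2/2}{1+\omega^2} \, .
\end{equation}
Using $(\mu^2-\omega^2)(\omega^2+\mu^2/2)\leq9\mu^4/16$, we find
\begin{equation}
\frac{d|J|^2}{dx}\geq-\frac{9\mu^4x}{8(1+\omega^2)} \, .
\end{equation}
At $x=0$ we have $J=wF-xF'=F$. There $W(0)=\bar J^2\geq\mu^4/9$ by \eqref{eq:staticS}, and \eqref{eq:Wlight} gives $|J|^2\geq(\omega^2+\mu^4/9)/(1+\omega^2)$. Integrating up to $x=z$, we conclude that
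\begin{equation}
|J|^2\geq\frac{1}{1+\omega^2}\bigg[\omega^2+\mu^4\bigg(\frac19-\frac{9z^2}{16}\bigg)\bigg]\geq\frac{\omega^2}{1+\omega^2}
\qquad\text{for }z\leq\frac49 \, .
\end{equation}

\subsection{Greybody factor for $\rho=0$}
\label{app:lower}

We adapt the argument of Visser~\cite{Visser}. For $s=-i\omega$, let $\alpha\equiv x(sf+f')$ and $\beta\equiv x(sf-f')$. The Wronskian relation gives $|\beta|^2-|\alpha|^2=4\omega^2$, so we may write $|\beta|=2\omega\cosh\theta$ and $|\alpha|=2\omega\sinh\theta$, with $\theta\to0$ at the horizon. For $K_d=1$, \eqref{eq:grey} becomes $\gamma=4\omega^2/|\beta|^2={\rm sech}^2\theta$ at $x=z$. From \eqref{eq:radial},
\begin{equation}
\beta'=-\bigg(s+\frac{U}{2s}\bigg)\beta+\bigg(\frac wx-\frac{U}{2s}\bigg)\alpha \, .
\end{equation}
The first term changes only the phase of $\beta$, hence $|\theta'|\leq w/x+U/(2\omega)$ wherever $\theta>0$. Integrating with $dr_*=dx/w$ gives
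\begin{equation}
\theta|_{x=z}\leq\log\frac1z+\frac{1-z}{2\omega}\bigg(\frac\lambda z+\mu^2\bigg) \, ,
\end{equation}
which is \eqref{eq:sech}.

\end{document}
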